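\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{nota}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{\Large A Short Proof of a Power Law Rate\\ for Critical Crossing Probabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Binder, Chayes and Lei proved that crossing probabilities in general domains
approach Cardy's Formula at a power law rate, for triangular site percolation
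and for the related flower models. We give a short proof of their theorem by
applying Green's formula to the square of the error.
\end{abstract}

\section{Introduction}

Cardy's Formula \cite{Cardy} for the limit of critical crossing probabilities
was proved by Smirnov \cite{Smi} for site percolation on the triangular
lattice; see \cite{Bef}, \cite{KhS} for simplified proofs. It was extended to a
family of locally correlated models in \cite{CL}, \cite{BCL1}, \cite{BCL2}.
Binder, Chayes and Lei \cite{BCL} then showed that the error is bounded by a
power of the mesh, even when the domain is very rough. Such bounds are the
starting point for rates of convergence of the interfaces to SLE$_6$
\cite{BiRi}. Here we give a much shorter proof of the theorem of \cite{BCL}.

Smirnov's observable is almost holomorphic, and it sends the three boundary
arcs of the domain to the three sides of an equilateral triangle $\T$. The task
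is to deduce that it is close to the conformal map onto $\T$. Let $g$ be the
difference of the two, regarded as a function on $\T$. On the boundary, $g$ is
tangent to $\partial\T$. The unit tangents of the three sides all have the same
cube, namely $i$, and therefore
\[
g^2\,dw=i\,|g|^2\,|dw|\qquad\text{on }\partial\T .
\]
If $g$ were holomorphic, Cauchy's theorem would give
$\int_{\partial\T}|g|^2|dw|=0$. This computation is stable under small errors,
and that is the source of the rate.

The percolation input is the same as in \cite{BCL}: Russo--Seymour--Welsh (RSW)
bounds, self--duality, and the smallness of discrete contour integrals. For the
site model we derive the last of these from Smirnov's color switching lemma.
For the flower models we quote it, as \cite{BCL} does. Everything is carried
out in one discrete domain, viewed under one conformal map. We have no need for
the auxiliary domains, the Cauchy integral extension, the Marchenko theorem or
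the Harris systems of \cite{BCL}. We also do not assume convergence to Cardy's
Formula. For the site model, the exponent obtained does not depend on the
domain.

Several ingredients are borrowed. The computation in Section \ref{s:site} is a
version of those in \cite{Smi} and \cite{Bef}. Viewing interior approximations
under a fixed conformal map is taken from \cite{BCL2}, and a slightly shrunken
triangle already appears in \cite{BCL}. The transfer of RSW bounds to conformal
coordinates in Section \ref{s:arm} is a special case of an extremal length
argument of Kemppainen and Smirnov \cite{KeS}. The identity above is of Rellich
type, and integrating the square of an observable is familiar from Smirnov's
work on the Ising model \cite{Smi10}. We are not aware of an earlier use of it
for Cardy's Formula.

\bigskip

A power law rate was obtained independently of \cite{BCL} by Mendelson,
Nachmias and Watson \cite{MNW}, for the site model in piecewise analytic Jordan
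domains. They use a Cauchy formula with an elliptic kernel, together with
multi--arm exponents. In those domains their exponents are explicit and far
better than ours, which we do not try to optimize.

\section{Preliminaries}

\subsection{The Models and Their Domains}

Tile the plane by regular hexagons of side $1/n$. In the \emph{site model} the
hexagons are independently yellow or blue with probability $\frac12$. In the
\emph{flower models}, taken under the hypotheses of \cite[Theorem 2.4]{CL},
some of the hexagons are grouped into disjoint flowers. A flower consists of an
iris and the six petals around it, and the iris may be split into a yellow and
a blue half. By a \emph{tile} we mean a flower, or a hexagon that belongs to no
flower. In both models the tiles are colored independently. A \emph{yellow
path} is a simple curve that avoids the vertices and runs through a
self--avoiding chain of yellow hexagons (or half hexagons).

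Let $\Omega$ be a bounded simply connected domain with distinct prime ends
$A,B,C,D$ in counterclockwise order. Put $\tau=e^{2\pi i/3}$ and let $\T$ be
the open triangle with vertices $1,\tau,\tau^2$. Let $H:\Omega\to\T$ be the
conformal map taking $B,C,D$ to $1,\tau,\tau^2$, and let $\Phi=H^{-1}$.

The \emph{canonical approximation} $\Omega_n$ is obtained as follows. Take the
union of the closed tiles contained in $\Omega$, and let $\Omega_n$ be the
interior of the component containing $\Phi(0)$. There are no holes, because
$\Omega$ is simply connected, and no pinch points, because only three hexagons
meet at a vertex. So $\Omega_n$ is a Jordan polygon. We mark four vertices
$A_n,B_n,C_n,D_n$ of $\partial\Omega_n$, in counterclockwise order, such that
\[
\mu_n:=\max_{X\in\{A,B,C,D\}}|H(X_n)-H(X)|\longrightarrow0 .
\]
Boundary arcs are always taken counterclockwise, and $N_s(x)$ is the open disc
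of radius $s$ about $x$. Both models have the following two standard
properties; see \cite{BR} for the site model and \cite{CL} for the flower
models.

\begin{itemize}
\item[(I)] \emph{RSW bound.} There is a $c>0$ such that, for all $n$, $x$ and
$s>0$, the probability that some yellow path meets $N_s(x)$ and leaves
$N_{2s}(x)$ is at most $1-c$.

\item[(II)] \emph{Self--duality.} If four vertices divide $\partial\Omega_n$
into two pairs of opposite arcs, then the probabilities that the two pairs are
joined by a yellow path in $\Omega_n$ add up to one.
\end{itemize}

When $s$ is below a fixed multiple of $1/n$, (I) holds simply because a bounded
number of tiles are all blue with probability bounded below. Property (II)
combines planar duality with the color symmetry of connection probabilities,
which for the flower models is in \cite[\S3.2]{CL}.

\subsection{The Observable}

We recall Smirnov's functions, in the notation of \cite{BCL}.

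\begin{itemize}
\item[$\circ$] For a vertex $z\in\overline{\Omega}_n$, let $\mathbb S_D(z)$ be
the event that some yellow path in $\Omega_n$ from $(C_n,D_n)$ to $(D_n,B_n)$
separates $z$ from $(B_n,C_n)$. Define $\mathbb S_B(z)$ and $\mathbb S_C(z)$ by
permuting $B,C,D$ cyclically. With $S_X=\mathbb P(\mathbb S_X)$, the observable
is
\[
S_n=S_B+\tau S_C+\tau^2S_D .
\]

\item[$\circ$] At the center of a hexagon, let $S_n$ be the mean of its values
at the six vertices. Extend it linearly to the six resulting triangles. This
makes $S_n$ a Lipschitz function on $\overline\Omega_n$.

\item[$\circ$] Let $x$ be a vertex of $(D_n,B_n)$. Then $S_C(x)=0$, and
$S_D(x)$ is the probability of a yellow crossing from $(x,B_n)$ to $(C_n,D_n)$.
By (II), $S_B(x)=1-S_D(x)$. Hence
\begin{equation}\label{bv}
S_n(x)=1+(\tau^2-1)S_D(x).
\end{equation}
So $S_n(x)$ lies on the side $[\tau^2,1]$, and it moves monotonically toward
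$1$ as $x$ moves toward $B_n$. Likewise $S_n$ maps $(B_n,C_n)$ into $[1,\tau]$
and $(C_n,D_n)$ into $[\tau,\tau^2]$.

\item[$\circ$] The probability of a yellow crossing from $(A_n,B_n)$ to
$(C_n,D_n)$ is $\mathscr C_n=S_D(A_n)$. Cardy's Formula, in Carleson's form, is
the number $\mathscr C_\infty$ defined by
$H(A)=1+(\tau^2-1)\mathscr C_\infty$. Thus
\begin{equation}\label{err}
|S_n(A_n)-H(A)|=\sqrt3\,|\mathscr C_n-\mathscr C_\infty| .
\end{equation}
\end{itemize}

The third and last property of the models concerns the interior of the domain.

\begin{itemize}
\item[(III)] \emph{Contour estimate.} There are $\rho>0$ and $\kappa\ge0$ with
the following property. Let $1/n\le d\le1$. Let $\Gamma$ be the boundary of a
triangular array of hexagons in $\Omega_n$ that has diameter at most $2d$ and
distance at least $d$ from $\partial\Omega_n$. Then
\[
\Big|\oint_\Gamma S_n\,dz\Big|\lesssim n^{-\rho}d^{-\kappa}.
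\]
\end{itemize}

For the site model, (III) is proved in Section \ref{s:site}. For the flower
models, in domains whose boundary has upper Minkowski dimension less than two,
it is the contour estimate of Chayes and Lei (\cite[\S4.3]{CL}; see also
\cite[\S4.4]{BCL1}), and we do not reprove it. The form in which that estimate
is quoted in \cite[(4.1)]{BCL} is the bound
$\operatorname{length}(\Gamma)\,n^{-\rho}$ for every simple closed lattice
contour, which is more than (III) asks. The condition on the dimension has no
other role below.

\begin{mainthm}
Let $\Omega$ be a bounded simply connected domain with four marked prime ends.
Consider on $\Omega_n$ either the site model or a flower model; in the second
case assume that $\partial\Omega$ has upper Minkowski dimension less than two.
Then there is a $\psi>0$ such that
\[
|\mathscr C_n-\mathscr C_\infty|\lesssim(n^{-1}+\mu_n)^{\psi}.
\]
If each $X_n$ is a vertex of $\partial\Omega_n$ minimizing $|H(X_n)-H(X)|$,
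then $\mu_n\lesssim n^{-1/6}$, and so
\[
|\mathscr C_n-\mathscr C_\infty|\lesssim n^{-\psi/6}.
\]
For the site model, $\psi$ is an absolute constant.
\end{mainthm}

\begin{nota}
We write $X\lesssim Y$, or $X=O(Y)$, if $|X|$ is at most a constant times $Y$
for all large $n$. The constant may depend on the model and on the marked
domain, but not on $n$ or on any variable point, set or scale. The letter
$\alpha$ denotes a number in $(0,\frac12]$ that depends only on the constant
$c$ in (I).
\end{nota}

We need one classical distortion estimate. A conformal map of $\Omega$ onto the
unit disc sends a path--connected set $K\subset\Omega$ to a set of diameter
$O((\diam K)^{1/2})$. This follows from Beurling's estimate if $K$ is within
$2\diam K$ of $\partial\Omega$, and from Koebe's theorem otherwise; see
\cite[Chapter 3]{Law}. The Schwarz--Christoffel map of the disc onto $\T$ is
H\"older continuous with exponent $1/3$. Hence
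\begin{equation}\label{beur}
\diam H(K)\lesssim(\diam K)^{1/6}
\qquad\text{for path--connected }K\subset\Omega .
\end{equation}

\begin{remark}
The rule for selecting the marked vertices is left open in \cite{BCL}. Some
control of $\mu_n$ is needed for any rate, since $\mathscr C_\infty$ is a
nonconstant affine function of $H(A)$. The theorem gives a power of $n$ for
every rule under which $\mu_n$ is polynomially small. By \eqref{beur}, this is
the case whenever each $X_n$ can be joined to the prime end $X$ by a curve in
$\Omega$ of diameter $O(n^{-b})$, for some $b>0$.
\end{remark}

\section{Proof of the Main Theorem}

The proof has three steps:
\begin{itemize}
\item[(i)] we average $S_n$ over a small region and pull it back to $\T$, which
gives an error function $g$ with small $\dbar$--derivative;
\item[(ii)] we show that $g$ is almost tangent to $\partial\T$;
\item[(iii)] we deduce that $g$ is small in $L^2(\partial\T)$, and read off the
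crossing probability by monotonicity.
\end{itemize}
Three lemmas are stated along the way and proved in Sections \ref{s:hol} and
\ref{s:bdry}.

By \eqref{beur} there is an $\eta_0=\text{const}\cdot n^{-1/6}$ such that
$\diam H(K)\le\eta_0$ whenever a path--connected set $K\subset\Omega$ lies in a
single tile. Set
\[
\eta=\eta_0+\mu_n,\qquad r=\eta^{a},\qquad R=r^{1/2},\qquad\delta=r^7 ,
\]
where $a\in(0,\frac12)$ will be fixed in Lemma \ref{l:dbar}. Since $\eta\to0$
and $n^{-1}\lesssim\eta^6$, for large $n$ we have
\[
\eta\ll r\ll R\ll1\qquad\text{and}\qquad n^{-1}\ll\delta .
\]
The lengths $\eta,r,R$ are used in $\T$, and the length $\delta$ in $\Omega$.

\subsection{Regularization of the Observable}

The points $H(A),1,\tau,\tau^2$ divide $\partial\T$ into four segments. These
\emph{correspond} in the obvious way to the four arcs of $\partial\Omega_n$.

\begin{lemma}\label{l:arcs}
The image under $H$ of each of the arcs $[A_n,B_n]$, $[B_n,C_n]$, $[C_n,D_n]$,
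$[D_n,A_n]$ lies within distance $2\eta$ of the corresponding segment.
Moreover, the minimizing choice of marked vertices is in counterclockwise order
and has $\mu_n\le3\eta_0$.
\end{lemma}

The proof is in Section \ref{s:arcs}. For $w\in\overline\T$ put
$z_w=\Phi((1-r)w)$. We claim that
\begin{equation}\label{room}
N_{4\delta}(z_w)\subset\Omega_n
\qquad\text{and}\qquad
H(N_{4\delta}(z_w))\subset N_{r/4}((1-r)w).
\end{equation}
Indeed, $(1-r)\overline\T$ is at distance $r/2$ from $\partial\T$, hence at
distance more than $r/4$ from $H(\partial\Omega_n)$. It is connected and
contains $0$, so $z_w\in\Omega_n$. By \eqref{beur}, a straight segment in
$\overline\Omega_n$ that starts at $z_w$ and has length at most $4\delta$ has
an image of diameter $O(r^{7/6})<r/4$. In particular it cannot reach
$\partial\Omega_n$, and \eqref{room} follows.

\begin{defn}
Fix a triangular array of hexagons $\Lambda\subset N_\delta(0)$ whose side is
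comparable to $\delta$. Define
\[
f(z)=\frac1{\area(\Lambda)}\iint_\Lambda S_n(z+\zeta)\,d^2\zeta,
\qquad\quad
g(w)=f(z_w)-w\quad(w\in\overline\T).
\]
\end{defn}

By \eqref{room}, $g$ is well defined, and clearly $|g|\le4$.

\begin{lemma}\label{l:dbar}
If $a$ is small enough, depending only on $c,\rho,\kappa$, then
$g\in C^1(\overline\T)$ and
\[
\iint_\T|\dbar g|\lesssim r .
\]
\end{lemma}

The proof is in Section \ref{s:dbar}. We fix such an $a$.

\subsection{Boundary Values}

Call $p\in\partial\T$ \emph{regular} if it is at distance at least $2R$ from
each of $H(A),1,\tau,\tau^2$. The remaining points of $\partial\T$ have total
length at most $16R$. A regular point is at distance at least $\sqrt3R$ from
the three segments that do not contain it. The following form of the RSW bound
is proved in Section \ref{s:arm}.

\begin{lemma}\label{l:arm}
Let $p$ be regular. The probability that there is a yellow path in
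$\overline\Omega_n$ whose image under $H$ meets $N_{2r}(p)$ and leaves $N_R(p)$
is $O(R^\alpha)$.
\end{lemma}

\begin{prop}\label{p:bv}
For each regular $p$ there is a vertex $x_p$, on the arc of $\partial\Omega_n$
corresponding to the segment that contains $p$, such that
\[
g(p)=S_n(x_p)-p+O(R^\alpha).
\]
\end{prop}

\begin{proof}
Starting from $z_p$, follow the image under $\Phi$ of the segment from $(1-r)p$
to $p$ until it first meets $\partial\Omega_n$. Then continue along a boundary
edge to a vertex $x_p$. Let $K$ be the union of this curve and the disc
$N_{2\delta}(z_p)$. Then $K$ is a connected subset of $\overline\Omega_n$, and
$H(K)\subset N_{2r}(p)$ by \eqref{room}. By Lemma \ref{l:arcs}, only one of the
four arcs of $\partial\Omega_n$ can have an image meeting $N_R(p)$, namely the
one corresponding to the segment that contains $p$. So $x_p$ lies on that arc.

Let $v\in N_{2\delta}(z_p)$ be a vertex and let $X\in\{B,C,D\}$. Suppose that
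exactly one of the events $\mathbb S_X(v)$, $\mathbb S_X(x_p)$ occurs. A yellow
path realizing it separates $v$ from $x_p$, and so it meets $K$. Its ends lie
on two different arcs, so its image leaves $N_R(p)$. By Lemma \ref{l:arm},
$S_n(v)=S_n(x_p)+O(R^\alpha)$. It remains to note that $f(z_p)$ is a convex
combination of such values $S_n(v)$.
\end{proof}

\subsection{The Quadratic Identity}

Let $u$ be the counterclockwise unit tangent to $\partial\T$. For a function
$g$ on $\partial\T$, let $g^\perp=\im(\bar ug)$ be its normal component.

\begin{prop}\label{p:id}
For every $g\in C^1(\overline\T)$,
\[
\int_{\partial\T}|g|^2\,|dw|
=2\int_{\partial\T}(g^\perp)^2\,|dw|+4\re\iint_\T g\,\dbar g .
\]
\end{prop}

\begin{proof}
The tangent $u$ takes the values $-i$, $-i\tau$, $-i\tau^2$, so $u^3=i$. Since
$dw=u\,|dw|$, we have $g^2\,dw=i(\bar ug)^2\,|dw|$. Green's formula therefore
gives
\[
i\int_{\partial\T}(\bar ug)^2\,|dw|
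=\oint_{\partial\T}g^2\,dw=4i\iint_\T g\,\dbar g .
\]
Take imaginary parts and use $\re\,(\bar ug)^2=|g|^2-2(g^\perp)^2$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
If $p$ is regular, then $p$ and $S_n(x_p)$ lie on the same side of $\T$. So
$g^\perp(p)=O(R^\alpha)$ by Proposition \ref{p:bv}. On the rest of $\partial\T$
we use $|g|\le4$. Proposition \ref{p:id} and Lemma \ref{l:dbar} now give
\begin{equation}\label{L2}
\int_{\partial\T}|g|^2\,|dw|\lesssim R^{2\alpha}+R+r\lesssim R^{2\alpha}.
\end{equation}

Let $J\subset[\tau^2,1]$ be the segment with endpoints $H(A)$ and $S_n(A_n)$,
and let $p\in J$ be regular. If $J\subset[H(A),1]$, then $x_p\in[A_n,B_n]$, so
$S_n(x_p)\in[S_n(A_n),1]$ by the monotonicity in \eqref{bv}. Otherwise
$x_p\in[D_n,A_n]$ and $S_n(x_p)\in[\tau^2,S_n(A_n)]$. In both cases $S_n(A_n)$
lies between $p$ and $S_n(x_p)$, whence
\[
|S_n(A_n)-p|\le|S_n(x_p)-p|\le|g(p)|+O(R^\alpha).
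\]
Square this and integrate over $J$, noting that the points which are not
regular contribute $O(R)$. By \eqref{L2},
\[
\tfrac13\,|S_n(A_n)-H(A)|^3=\int_J|S_n(A_n)-p|^2\,|dp|\lesssim R^{2\alpha}.
\]
By \eqref{err}, this says that
$|\mathscr C_n-\mathscr C_\infty|\lesssim R^{2\alpha/3}=\eta^{a\alpha/3}$.
Since $\eta\lesssim(n^{-1}+\mu_n)^{1/6}$, the theorem holds with
$\psi=a\alpha/18$. The bound on $\mu_n$ for the minimizing choice is part of
Lemma \ref{l:arcs}. Finally, $\psi$ depends only on $c,\rho,\kappa$, and for
the site model these are absolute constants.
\end{proof}

\section{Approximate Holomorphicity}\label{s:hol}

In this section we write $\mathbb S_0,\mathbb S_1,\mathbb S_2$ for
$\mathbb S_B,\mathbb S_C,\mathbb S_D$, with indices modulo $3$. For adjacent
vertices $v,v'$ let
\[
P_j(v,v')=\mathbb P\big(\mathbb S_j(v')\setminus\mathbb S_j(v)\big),
\]
so that
\[
S_n(v')-S_n(v)=\sum_j\tau^j\big(P_j(v,v')-P_j(v',v)\big).
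\]
The event defining $P_j(v,v')$ requires a yellow path that crosses the edge
$vv'$ and reaches $\partial\Omega_n$. Suppose that $N_d(v)\subset\Omega_n$.
Then this path crosses of order $\log(nd)$ annuli about $v$, of ratio $2$, no
two of which meet a common tile. The same holds for $P_j(v',v)$. By (I) and
independence, in both models,
\begin{equation}\label{onearm}
P_j(v,v'),\ \ P_j(v',v),\ \ |S_n(v')-S_n(v)|\ \lesssim\ (nd)^{-\alpha}.
\end{equation}

\subsection{Contour Integrals for the Site Model}\label{s:site}

We verify (III) for the site model, with $\rho=\alpha$ and $\kappa=0$.
Smirnov's color switching lemma \cite[Lemma 2.1]{Smi} states that, for a vertex
$v\in\Omega_n$ with neighbors $v+e$, $v+\tau e$, $v+\tau^2e$,
\[
P_j(v,v+e)=P_{j+1}(v,v+\tau e).
\]
Put $T(v,v')=(v'-v)\sum_j\tau^jP_j(v,v')$. By the lemma,
$T(v,v+\tau e)=\tau^2\,T(v,v+e)$. Hence
\begin{equation}\label{switch}
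\sum_{v'\sim v}T(v,v')=0 .
\end{equation}

Let $h$ be a hexagon with center $o$. The midpoint of a counterclockwise edge
$vv'$ of $h$ is $o-\frac{i\sqrt3}2(v'-v)$. Integrating by parts and summing
over these six edges, we get
\begin{align*}
\oint_{\partial h}S_n\,dz=-\oint_{\partial h}(z-o)\,dS_n
&=\frac{i\sqrt3}2\sum_{vv'}(v'-v)\big(S_n(v')-S_n(v)\big)\\
&=\frac{i\sqrt3}2\sum_{vv'}\big(T(v,v')+T(v',v)\big).
\end{align*}
Now sum over the hexagons inside $\Gamma$. If $v$ is strictly inside $\Gamma$,
each of the three terms $T(v,v')$ appears twice, and they cancel by
\eqref{switch}. There remain $O(nd)$ terms with $v\in\Gamma$, and by
\eqref{onearm} each of them is $O(n^{-1}(nd)^{-\alpha})$. Therefore
$|\oint_\Gamma S_n\,dz|\lesssim d\,(nd)^{-\alpha}\le n^{-\alpha}$.\qed

\subsection{The $\dbar$--Estimate}\label{s:dbar}

\begin{proof}[Proof of Lemma \ref{l:dbar}]
Since $S_n$ is Lipschitz, Green's formula shows that $f$ is $C^1$ and that
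\[
\dbar f(z)=\frac1{2i\area(\Lambda)}\oint_{\partial\Lambda}S_n(z+\zeta)\,d\zeta .
\]
Take $z=z_w$, and let $z'$ be a period of the hexagonal tiling with
$|z-z'|\le1/n$. By \eqref{room} and \eqref{onearm}, replacing $z$ by $z'$
changes the integrand by $O((n\delta)^{-\alpha})$. After this replacement the
integral is taken over the lattice contour $z'+\partial\Lambda$, to which (III)
applies with $d=\delta$. As $n^{-1}\lesssim\eta^6$ and $\delta=\eta^{7a}$, we
obtain
\[
|\dbar f(z_w)|\lesssim
\delta^{-2}\big(n^{-\rho}\delta^{-\kappa}+(n\delta)^{-\alpha}\big)
\lesssim\eta^{6\rho-7a(2+\kappa)}+\eta^{6\alpha-7a(2+\alpha)} .
\]
For small $a$ both exponents exceed $a$, and then $|\dbar f(z_w)|\lesssim r$.

The map $w\mapsto z_w$ is conformal from $\T$ into $\Omega$, so
$|\dbar g(w)|=|\dbar f(z_w)|\,|dz_w/dw|$. By Cauchy--Schwarz, the integral of
$|dz_w/dw|$ over $\T$ is at most $(\area(\T)\area(\Omega))^{1/2}$. This proves
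the lemma.
\end{proof}

\section{Estimates Near the Boundary}\label{s:bdry}

\subsection{Location of the Arcs}\label{s:arcs}

\begin{proof}[Proof of Lemma \ref{l:arcs}]
Let $U=H(\Omega_n)$, a Jordan domain whose closure lies in $\T$. Each
$x\in\partial\Omega_n$ lies on a closed tile that is not contained in $\Omega$.
Join $x$ to a point outside $\Omega$ by a simple path through the interior of
this tile, stopped when it first leaves $\Omega$. Applying \eqref{beur} to the
tails of this path shows that its image under $H$ converges to a point
$x^*\in\partial\T$. We thus have a simple curve $\omega_x$ from $H(x)$ to $x^*$
that has diameter at most $\eta_0$ and meets $\overline U$ only at $H(x)$.

We treat the arc $[A_n,B_n]$; the other three are handled in the same way. The
curves $\omega_{A_n}$ and $\omega_{B_n}$ lie within $\eta$ of $H(A)$ and $H(B)$
respectively, so they are disjoint. Join them by a crosscut of $U$ to form a
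crosscut $\gamma$ of $\T$, oriented from $A_n^*$ to $B_n^*$. The component of
$\T\setminus\gamma$ to the right of $\gamma$ is bounded by $\gamma$ and the arc
$[A_n^*,B_n^*]$ of $\partial\T$. Since $H$ preserves orientation, this
component contains $H((A_n,B_n))$.

Consequently, for $x\in(A_n,B_n)$, the curve $\omega_x$ either meets $\gamma$
or ends on $[A_n^*,B_n^*]$. It cannot meet $\gamma$ inside $U$, so it meets the
set
\[
\omega_{A_n}\cup\omega_{B_n}\cup[A_n^*,B_n^*].
\]
This set lies within $\eta$ of the segment $[H(A),H(B)]$. Hence $H(x)$ lies
within $2\eta$ of that segment.

For the last assertion, let $X$ be a marked prime end. The segment from $0$ to
$H(X)$ meets $\partial U$ at some point $(1-t)H(X)$. This point is at distance
$t/2$ from $\partial\T$, so $t\le2\eta_0$. An endpoint $x$ of the boundary edge
whose image contains it satisfies $|H(x)-H(X)|\le3\eta_0$. So $\mu_n\le3\eta_0$
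for the minimizing choice. The argument above made no use of the cyclic order
of the marked vertices. It shows that each of the four arcs avoids the other
two marked vertices, so the order is counterclockwise.
\end{proof}

\subsection{Crossings of Half--Annuli}\label{s:arm}

\begin{proof}[Proof of Lemma \ref{l:arm}]
Since $p$ is regular, for $0<t\le R$ the set $\{w\in\T:|w-p|=t\}$ is a
semicircle. Let $\sigma_t$ be its image under $\Phi$, and let $M=e^{1000}$. For
$s\le R/M$, let $E_s$ be the event that a yellow path in $\overline\Omega_n$
joins $\sigma_s$ to $\sigma_{Ms}$ within $\bigcup_{s\le t\le Ms}\sigma_t$.

\medskip
\noindent\textbf{Claim.} $\mathbb P(E_s)\le1-c$.

\medskip
\noindent\emph{Proof of Claim.} Let $\ell=\inf\{\diam\sigma_t:s\le t\le Ms\}$.
This is finite because $\Omega$ is bounded. It is positive because $\Phi$ is
continuous and injective on the compact set swept out by the middle thirds of
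the semicircles. Choose $t_0\in[s,Ms]$ with $\diam\sigma_{t_0}<2\ell$, and a
point $x\in\sigma_{t_0}$. A path $\gamma$ realizing $E_s$ meets every
$\sigma_t$ with $s\le t\le Ms$, and in particular it meets $N_{2\ell}(x)$. By
(I), it suffices to show that $\gamma$ leaves $N_{4\ell}(x)$.

Suppose that it does not. Each of these curves $\sigma_t$ then meets
$N_{4\ell}(x)$ and has diameter at least $\ell$. So it has length at least
$\ell/2$ inside $N_{5\ell}(x)$. With $Q=H(\Omega\cap N_{5\ell}(x))$, the
Cauchy--Schwarz inequality gives
\[
\frac{\ell^2}4\le\pi t\int_{Q\cap\{|w-p|=t\}}|\Phi'(w)|^2\,|dw| .
\]
Divide by $\pi t$ and integrate over $s\le t\le Ms$:
\[
\frac{\ell^2}{4\pi}\log M\le\iint_Q|\Phi'|^2\le25\pi\ell^2 .
\]
Thus $\log M\le100\pi^2<1000$, a contradiction. The claim is proved.

\medskip
Now let $s_k=2r(2M)^k$ for $k\ge0$. A path as in the lemma forces $E_{s_k}$ to
occur for every $k$ with $Ms_k\le R$. The corresponding half--annuli in $\T$
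are separated by gaps wider than $\eta_0$, while the image of a tile of
$\Omega_n$ has diameter at most $\eta_0$. So these events depend on disjoint
sets of tiles and are independent. There are $\log(R/r)/\log(2M)-O(1)$ of them.
The probability in question is therefore $O((r/R)^\alpha)=O(R^\alpha)$.
\end{proof}

\end{document}
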